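\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\usepackage[nameinlink,noabbrev,capitalise]{cleveref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
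\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Limit $F$-signature of moduli of bundles]{The limit $F$-signature of moduli spaces of rank two bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be the moduli space of stable rank two bundles with fixed odd determinant on a curve of genus $g\geq2$ in characteristic $p$.
We show that, as $p\to\infty$, the Frobenius alpha invariant of $N$ tends to $1/2$ and the $F$-signature of its ring of theta functions tends to an explicit rational number.
The convergence is uniform over all curves, ordinary or not.
The splittings are built from Hecke operators defined by the Cartier trace, whose eigenvalues are controlled by opers with nilpotent $p$-curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main result}

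The $F$-signature of a ring of characteristic $p$ is the asymptotic proportion of free summands in its Frobenius pushforwards \cite{SVdB,HL,Tucker}.
A complex klt singularity therefore has an $F$-signature at almost every prime.
It is a basic question whether these numbers converge as $p\to\infty$, and how their limit is related to the singularity; see \cite{CST}.
Uniform positivity is studied in the recent preprint \cite{NV}.
The same question arises for Pande's Frobenius analogue $\alpha_F$ of Tian's alpha invariant of a Fano variety \cite{Pande}.

Explicit limits have mostly been found for rings with a combinatorial description, such as toric rings \cite{VonKorff} and diagonal hypersurfaces \cite{CSTZ}.
We answer the question for a classical series of Fano manifolds of Picard number one, of unbounded dimension and with continuous moduli.

Let $C$ be a smooth projective curve of genus $g\geq2$ over an algebraically closed field $k$, and let $\Lambda$ be a line bundle of odd degree.
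The moduli space $N$ of stable rank two bundles with determinant $\Lambda$ has dimension $n=3g-3$.
The ample generator $\Theta$ of its Picard group satisfies $\omega_N=\Theta^{-2}$.
Put
\[
R=\bigoplus_{j\geq0}H^0(N,\Theta^j),\qquad
\sigma_g=\frac{2\,(\Theta^n)}{(n+1)!}
=\frac{2^{2g-1}(2^{2g-2}-2)\,|B_{2g-2}|}{(3g-2)\,(2g-2)!}.
\]
Here $B_{2g-2}$ is a Bernoulli number, and the last equality is the degree formula of \cite{Thaddeus}.
For instance, $\sigma_2=1/3$ and $\sigma_3=4/45$.

\begin{theorem}\label{thm:main}
For each $g\geq2$ there is a constant $c$ such that, for every curve $C$ of genus $g$ in characteristic $p>c$,
\[
\frac12\Bigl(1-\frac cp\Bigr)\leq\alpha_F(N)\leq\frac12,
\qquad
\Bigl(1-\frac cp\Bigr)^{n+1}\sigma_g\leq s(R)\leq\sigma_g .
\]
\end{theorem}

\begin{proof}
Let $W$ be the bundle in \cref{thm:splitting}, and let $a$ be as in \cref{subsec:moduli}.
For $0\leq j\leq p-1-a$, a nonzero section of $W\otimes\Theta^{p-1-j}$ embeds $\Theta^j$ into $W\otimes\Theta^{p-1}$.
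By \cref{thm:splitting}, every nonzero section of $\Theta^j$ is therefore split.
Now apply \cref{prop:iteration}.
\end{proof}

\begin{corollary}\label{cor:limit}
Let $C$ be a complex curve of genus $g\geq2$.
Along any sequence of reductions whose characteristics tend to infinity,
\[
\lim\alpha_F(N_p)=\frac12,\qquad \lim s(R_p)=\sigma_g .
\]
\end{corollary}

\begin{proof}
The constant in \cref{thm:main} depends only on $g$.
\end{proof}

The upper bounds in \cref{thm:main} are general facts \cite{Pande}, so the content of the theorem is that they are attained in the limit.
We do not settle the convergence question for arbitrary klt singularities, and we do not treat bundles of higher rank or of even degree.

\subsection{Proof strategy}

Call a global section $s$ of a vector bundle $\cA$ on $N$ \emph{split} if some $\cO_N$-linear map $\Fr_*\cA\to\cO_N$ sends $s$ to $1$.
Let $\cE$ be the universal bundle on $C\times N$, normalized by $\det\cE=\Lambda\boxtimes\Theta$.

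\begin{theorem}\label{thm:splitting}
Let $p$ be large in terms of $g$, let $m=4g$, and let $x_1,\dots,x_m\in C$ be general points.
Put
\[
W=\cE_{x_1}\otimes\dots\otimes\cE_{x_m}\otimes\Theta^{-m/2},\qquad \cA=W\otimes\Theta^{p-1}.
\]
Then every nonzero section of $\cA$ is split.
\end{theorem}

\begin{proof}
The sections that are not split form a subspace $I\subset H^0(N,\cA)$.
It is stable under the group $J$ of two-torsion line bundles on $C$.
It is also stable under the operators $T(y)$ of \cref{thm:loop}, since a differential operator of order $2<p$ is an endomorphism of $\Fr_*\cA$.
All these operators commute.
If $I\neq0$, choose a common eigenvector $s_0\in I$, with $T(y)s_0=\chi(y)s_0$.
As explained in \cref{subsec:loop}, we may regard $s_0$ as a section on the stack of $\PGL_2$-bundles.

Let $H$ be the Hecke operator of \cref{def:hecke}.
We have $Hs_0\neq0$ by \cref{prop:injective}.
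By \cref{prop:ode}, the matrix coefficients of $Hs_0$ solve $\psi''=\chi\psi$.
By \cref{prop:opers}, this equation has a unique solution $\psi\neq0$ up to scalars, and its Hasse invariant is nonzero.
Thus $Hs_0=\psi\cdot s_1$, where $s_1\neq0$ again has eigenvalue $\chi$.
\Cref{prop:hasse} gives $Hs_1\neq0$, and by induction we obtain nonzero sections with $Hs_j=\psi\cdot s_{j+1}$ for all $j\geq0$.
The zeros of $\psi$ are bounded by \cref{prop:opers}, so $s_0$ is split by \cref{prop:criterion}.
This contradicts $s_0\in I$.
\end{proof}

The bundle $W$ varies in a bounded family, so it does not affect the asymptotics.
Its role is to supply general parameters when the curve is fixed.
On a special curve the opers that occur as eigenvalues may be degenerate.
After twisting by $W$ they acquire apparent singularities at the $x_i$, and a dimension count excludes the degenerate ones (\cref{sec:opers}).
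The parity of the degree is essential in \cref{sec:kernel}, where a section killed by $H$ leads to a square root of $\Theta$.

\subsection{Related earlier work}

Mehta and Ramadas \cite{MR} proved that moduli spaces of rank two bundles on a general curve are Frobenius split.
Sun and Zhou \cite{SZ} proved that moduli spaces of parabolic bundles are of globally $F$-regular type.
These results give the existence of splittings, whereas \cref{thm:main} counts them.

Over the complex numbers, $N$ is K-stable; see Cheltsov and Ross \cite{CR}.
The vertex of $\operatorname{Spec}R$ therefore has normalized volume $2^{n+1}(\Theta^n)$ by \cite{LL}.
\Cref{cor:limit} says that the limit $F$-signature is this volume divided by $2^n(n+1)!$.
K-stability is not used in our proof.

Our operator $H$ is modeled on the Hecke operators over local fields of Etingof, Frenkel and Kazhdan \cite{EFK}, with the Cartier trace in place of the integral.
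\Cref{prop:ode} is the analogue of their differential equation, which rests on work of Beilinson and Drinfeld \cite{BD}.
Nilpotent admissible indigenous bundles and their Hasse invariants are due to Mochizuki \cite{Mochizuki}.
The argument of \cref{sec:criterion} imitates the zeta integral of Godement and Jacquet \cite{GJ}.

\section{Preliminaries}

We write $\Fr$ for the absolute Frobenius and $K$ for the canonical bundle of $C$.
Throughout, $p$ is larger than a bound depending only on $g$; in particular $p>2m+1$.

\subsection{The moduli space}\label{subsec:moduli}

For the facts on $N$ recalled above, see \cite{Ramanan}, and \cite{Hoffmann} for the Picard group in positive characteristic.
We may take $\deg\Lambda=1$.
All data $(C,\Lambda,x_1,\dots,x_m)$ then occur in one family of finite type over $\Z$.
By Serre vanishing, Kodaira vanishing in characteristic zero and semicontinuity, there are integers $a,b>0$ depending only on $g$ such that, for large $p$:
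\begin{enumerate}
\item $W\otimes\Theta^j$ is globally generated for all $j\geq a$;
\item $\Theta^b$ is very ample, and $H^i(N,\Theta^j)=0$ for $i>0$ and $j\geq0$.
\end{enumerate}

For a rank two bundle $E$ and a point $y\in C$, the subsheaves $E'\subset E$ of colength one at $y$ form the \emph{Hecke curve} $\PP(E_y)$.
The line bundle $\Theta$ has degree two on it.
In the stack of bundles of determinant $\Lambda$, the unstable locus has codimension $g\geq2$.

\subsection{Frobenius invariants}

For $q=p^\nu$, let $I_\nu(j)\subset H^0(N,\Theta^j)$ be the space of sections killed by every map $\Fr^\nu_*\Theta^j\to\cO_N$.
Let $a_\nu(j)$ be its codimension, and let $m_\nu$ be the largest $j$ with $I_\nu(j)=0$.
We use the descriptions \cite{LP,Pande}
\[
s(R)=\lim_{\nu\to\infty}\frac{1}{q^{n+1}}\sum_j a_\nu(j),
\qquad
\alpha_F(N)=\lim_{\nu\to\infty}\frac{m_\nu}{2q}.
\]
The factor $2$ comes from $\omega_N^{-1}=\Theta^2$.

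On a smooth variety $Z$, the Cartier trace $\Tr\colon\Fr_*\omega_Z^{1-p}\to\cO_Z$ extracts the monomials whose exponents are all congruent to $p-1$.
Its iterates identify $\Hom(\Fr^\nu_*\Theta^j,\cO_N)$ with $H^0(N,\Theta^{2(q-1)-j})$.
Thus $a_\nu(j)$ is the rank of the trace pairing, and
\begin{equation}\label{eq:duality}
a_\nu(j)=a_\nu\bigl(2(q-1)-j\bigr)\leq h^0(N,\Theta^j).
\end{equation}

\begin{proposition}\label{prop:iteration}
Suppose that $I_1(j)=0$ for $0\leq j\leq p-1-a$, and put $\gamma=1-(1+a+nb)/p$.
Then
\[
\gamma/2\leq\alpha_F(N)\leq1/2,\qquad \gamma^{n+1}\sigma_g\leq s(R)\leq\sigma_g.
\]
\end{proposition}

\begin{proof}
Let $0\neq s\in H^0(\Theta^j)$ with $j\leq\gamma q$.
Put $q'=q/p$ and $l=\lceil j/q'\rceil+nb$, so that $l\leq p-1-a$.
The sheaf
\[
\mathcal Hom(\Fr^{\nu-1}_*\Theta^j,\Theta^l)=\Fr^{\nu-1}_*\Theta^{q'l-j+2(q'-1)}
\]
is $0$-regular with respect to $\Theta^b$, hence globally generated.
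So some map $\Fr^{\nu-1}_*\Theta^j\to\Theta^l$ takes $s$ to a nonzero section, which is split by assumption.
Therefore $I_\nu(j)=0$ for $j\leq\gamma q$.
All four inequalities now follow from \eqref{eq:duality} and $h^0(\Theta^j)=(\Theta^n)j^n/n!+O(j^{n-1})$.
\end{proof}

\subsection{The loop algebra at the critical level}\label{subsec:loop}

Let $\cB$ be the stack of $\PGL_2$-bundles, viewed as rank two bundles up to twist.
Its two components correspond to the parity of the degree.
Put $x=x_1+\dots+x_m$, and choose a line bundle $\Xi$ with $\Xi^2\cong\cO_C(x)$.
Using the Deligne pairing, set
\[
W_E=E_{x_1}\otimes\dots\otimes E_{x_m}\otimes\langle\det E,\Xi\rangle^{-1}.
\]
This is unchanged by twisting $E$, so it defines a bundle $W$ on $\cB$.
Put $\cA=W\otimes\omega_\cB^{(1-p)/2}$.

The stable part of the odd component is $[N/J]$, and $\cA$ pulls back to the bundle in \cref{thm:splitting}.
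Changing $\Xi$ by an element of $J$ twists its linearization by the corresponding character under the Weil pairing.
Hence every $J$-eigenvector in $H^0(N,\cA)$ descends to $[N/J]$ for a suitable $\Xi$.
It then extends over the unstable locus, which has codimension at least two.

Let $\fg=\mathfrak{sl}_2$, with its usual basis $e,h,f$, and write $X_j=X\otimes t^j$ for $X\in\fg$.
At level $-2$ the affine algebra $\widehat\fg$ has
\[
[e_i,f_j]=h_{i+j}-2i\delta_{i,-j},\qquad [h_i,h_j]=-4i\delta_{i,-j}.
\]
Let $\mathbb V$ be its vacuum module, generated by a vector $\vac$ killed by $\fg[[t]]$.
It is graded by giving $X_{-j}$ weight $j$.
For $i\geq-1$, let $L_i$ be the operator on $\mathbb V$ with $L_i\vac=0$ and $[L_i,X_j]=-jX_{i+j}$.
The Segal--Sugawara operators are
\[
S_j=\frac12\sum_{i}{:}\bigl(\tfrac12h_ih_{j-i}+e_if_{j-i}+f_ie_{j-i}\bigr){:}\,.
\]

For $y\in C\setminus x$ with a local coordinate $t$, let $\cB_y\to\cB$ be the torsor of trivializations on the formal disc at $y$.
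The group $\PGL_2(\!(t)\!)$ acts on $\cB_y$.
It acts on $W$ once $\Xi$ is trivialized on the disc by a square root of the section $1$ of $\cO_C(x)$.
Its central extension by relative determinants of lattices in $\fg(\!(t)\!)$ acts on $\omega_\cB=\det R\Gamma(C,\ad E)$.

\begin{theorem}[\cite{BD,FBZ,Frenkel}]\label{thm:loop}
The algebra $\widehat\fg$ acts at level $2(p-1)\equiv-2$ on local sections of $\cA$ over $\cB_y$.
A section $s$ pulled back from $\cB$ is killed by $\fg[[t]]$, so $v\cdot s$ is defined for $v\in\mathbb V$.
Moreover:
\begin{enumerate}
\item The actions at distinct points commute. When $y$ moves, $\partial_y(v\cdot s)=(L_{-1}v)\cdot s$.
\item The $S_j$ commute with $\widehat\fg$, and $[L_i,S_j]=(i-j)S_{i+j}-\frac12(i^3-i)\delta_{i,-j}$.
\item The formula $T(y)s=S_{-2}s$ defines commuting second order differential operators on $\cA$ over $\cB$. The expression $\partial_y^2-T(y)$ transforms as a projective connection on $C\setminus x$.
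\item In a coordinate $t$ at $x_i$, one has $T(t)=\frac34t^{-2}+A_it^{-1}+A_i^2+O(t)$ for an operator $A_i$.
\end{enumerate}
\end{theorem}

The references work over the complex numbers.
The determinant construction and (1) do not depend on the characteristic.
The other statements reduce to identities in the modules induced from the trivial and the standard representation of $\fg[[t]]$.
For example, (4) says that $S_0=3/4$ and $S_{-2}=S_{-1}^2$ on the second module.
Both modules are defined and free over $\Z[1/2]$, so the identities hold in odd characteristic.

\section{Hecke operators in characteristic \texorpdfstring{$p$}{p}}

\subsection{Definition and differential equation}

Let $E'\subset E$ have colength one at $y$, and let $\mathcal T$ be the tangent line of $\PP(E_y)$ at $E'$.
The lattice $\ad E'$ is obtained from $\ad E$ by lowering one root line and raising the opposite one.
This gives $\omega_{\cB,E'}^{-1}\cong\omega_{\cB,E}^{-1}\otimes\mathcal T^2\otimes K_y$.
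Together with the maps $E'_{x_i}\to E_{x_i}$, we obtain
\begin{equation}\label{eq:hecke}
\cA_{E'}\longrightarrow\cA_E\otimes\mathcal T^{p-1}\otimes\cL_y,
\qquad \cL=K^{(p-1)/2}\otimes\Xi .
\end{equation}
This is an isomorphism for $y\notin x$, and its inverse has a simple pole along $x$.
Note that
\begin{equation}\label{eq:L}
\deg\cL=(p-1)(g-1)+m/2,\qquad \cL^2\otimes K(-x)=K^p.
\end{equation}

The coefficient of $u^{p-1}$, for an affine coordinate $u$, is a $\PGL_2$-invariant linear form on $H^0(\PP^1,\omega^{1-p})$.
It is the Cartier trace, taken $k$-linearly.

\begin{definition}\label{def:hecke}
For $s\in H^0(\cB,\cA)$, let $(H(y)s)(E)$ be the result of restricting $s$ to $\PP(E_y)$ and applying \eqref{eq:hecke} and this linear form.
This defines
\[
H\colon H^0(\cB,\cA)\longrightarrow H^0(\cB,\cA)\otimes H^0(C,\cL),
\]
which exchanges the two components of $\cB$.
\end{definition}

On $C\setminus x$ we trivialize $\cL$ by $dt^{(p-1)/2}$ and a square root of $1$.
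The transition functions agree with those of $K^{-1/2}$ up to $p$-th powers, so projective connections act on $\cL$.

\begin{proposition}\label{prop:ode}
For $y,z\notin x$ and $s\in H^0(\cB,\cA)$,
\[
T(z)H(y)s=H(y)T(z)s,\qquad \partial_y^2H(y)s=T(y)H(y)s.
\]
Moreover, $H(y)s=0$ if and only if $e_{-1}^{p-1}s=0$ on $\cB_y$.
\end{proposition}

\begin{proof}
The first identity holds for $z\neq y$ because the loop groups at distinct points commute.
It then holds for $z=y$ by continuity.

For the second, work at $t=0$ and let $y^3=0$.
Put $\gamma_y=\operatorname{diag}(1,t-y)$ and $w_y=\gamma_y\cdot s$, where $\gamma_y$ is lifted to $\cA$ by \eqref{eq:hecke}.
The Hecke curve is parametrized by $\exp(uf_0)\gamma_y$, so
\[
H(y)s=-f_0^{p-1}w_y .
\]
Write $w=w_0$.
Conjugation by $\gamma_0$ sends $e_j$ to $e_{j-1}$ and $f_j$ to $f_{j+1}$.
Thus $w$ is killed by $e_j$ for $j\geq-1$, and by $f_j$ and $h_j$ for $j\geq1$.
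Since $[e_{-1},f_1]=h_0+2$, we also have $h_0w=-2w$.

In $\PGL_2$ one has $\gamma_y\gamma_0^{-1}=\exp(\frac12yh_{-1}+\frac14y^2h_{-2})$.
The same equality holds for the lifts.
Indeed, they differ by a unit of $k[y]/(y^3)$ with constant term $1$, defined only in terms of lattices on the formal disc.
This unit is invariant under simultaneous rescaling of $t$ and $y$, hence equals $1$.
It follows that
\[
\partial_y^2w_y|_{y=0}=\bigl(\tfrac14h_{-1}^2+\tfrac12h_{-2}\bigr)w .
\]
On the other hand,
\[
S_{-2}w=\tfrac12\bigl(\tfrac12h_{-1}^2+h_{-2}h_0+e_{-1}f_{-1}+2e_{-2}f_0\bigr)w
=\bigl(\tfrac14h_{-1}^2+\tfrac12h_{-2}\bigr)w+f_0e_{-2}w .
\]
The operator $f_0$ comes from an action of the additive group, so $f_0^p=0$.
Applying $-f_0^{p-1}$, which commutes with $S_{-2}$, gives the second identity.

Finally, $f_0^{p-1}\gamma_0s=\gamma_0f_{-1}^{p-1}s$, and $f_{-1}$ is conjugate to $e_{-1}$ by a constant matrix.
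\end{proof}

\subsection{The Hasse invariant}

For a projective connection $\partial^2-\chi$, write
\[
\partial^p\equiv Q(\chi)+P(\chi)\,\partial
\]
modulo the left ideal generated by $\partial^2-\chi$.
The \emph{Hasse invariant} $P(\chi)$ is a universal polynomial in the derivatives of $\chi$.
It has weight $p-1$ if $\chi^{(j)}$ has weight $j+2$.
Up to sign, it is the entry of the $p$-curvature that maps the distinguished line subbundle of the jet bundle to the quotient.
In particular, $P(\chi)\,dt^{p-1}$ is independent of the coordinate.

\begin{lemma}\label{lem:unique}
The vectors of weight $p-1$ in $\mathbb V$ that are killed by $\fg[[t]]$ and by all $L_i$ with $i\geq1$ form a space of dimension at most one.
\end{lemma}

\begin{proof}
The Poincar\'e--Birkhoff--Witt symbol of such a vector is a polynomial $\sigma$ of degree less than $p$ in a jet
\[
\varphi=(\varphi_0+\varphi_1t+\dots+\varphi_{p-2}t^{p-2})\,dt,\qquad\varphi_j\in\fg .
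\]
It is killed by the corresponding vector fields.
For $1\leq i\leq p-2$, those of $X_i$ and $L_i$ move $\varphi$ by
\[
[X,\varphi_0]\,t^i\,dt\qquad\text{and}\qquad(i+1)\varphi_0\,t^i\,dt,
\]
up to sign and terms of higher order.
If $\varphi_0$ is regular semisimple, these vectors span all directions in $\varphi_1,\dots,\varphi_{p-2}$.
Since $\deg\sigma<p$, the symbol depends only on $\varphi_0$.
It is then $\fg$-invariant of degree $p-1$, hence a multiple of $(\det\varphi_0)^{(p-1)/2}$.
Given two such vectors, a linear combination cancels this symbol, and so must vanish.
\end{proof}

\begin{proposition}\label{prop:hasse}
Let $0\neq s\in H^0(\cB,\cA)$ satisfy $T(y)s=\chi(y)s$ for all $y\notin x$.
If $Hs=0$, then $P(\chi)=0$.
\end{proposition}

\begin{proof}
At level $-2$ one has $f_1e_{-1}^j\vac=-j(j+1)e_{-1}^{j-1}\vac$.
Hence $v_0=e_{-1}^{p-1}\vac$ is killed by $t\fg[[t]]$.
It is also killed by $e_0$ and by the $L_i$ with $i\geq1$, and $h_0v_0=-2v_0$.
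The usual $\mathfrak{sl}_2$ formulas and $f_0^p=0$ show that $v=f_0^{p-1}v_0$ is killed by $e_0$, $h_0$ and $f_0$.
Thus $v$ lies in the space of \cref{lem:unique}.
It is nonzero, because its symbol contains the monomial $h_{-1}^{p-1}$.

Let $v'\in\mathbb V$ be obtained by substituting $j!\,S_{-2-j}$ for $\chi^{(j)}$ in $P$ and applying the result to $\vac$.
It is killed by $\fg[[t]]$ since the $S_j$ are central.
By \cref{thm:loop}(2), the $L_i$ act on polynomials in the $S_{-2-j}$ as infinitesimal coordinate changes act on functions of a projective connection.
As $P(\chi)\,dt^{p-1}$ is intrinsic, $L_iv'=0$ for $i\geq1$.
Therefore $v'$ is a multiple of $v$.

If $Hs=0$, then $v_0\cdot s=0$ by \cref{prop:ode}, so $v'\cdot s=0$.
By \cref{thm:loop}(1), $v'\cdot s=P(\chi)(y)\,s$.
\end{proof}

\section{Opers with general apparent singularities}\label{sec:opers}

This section concerns only the curve.

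\begin{proposition}\label{prop:opers}
Let $x$ be a general divisor of degree $m=4g$, and let $\Xi$ be any square root of $\cO_C(x)$.
Let $\partial^2-\chi$ be a projective connection on $C\setminus x$ such that, at each $x_i$,
\[
\chi=\tfrac34t^{-2}+a_it^{-1}+a_i^2+O(t),\qquad a_i\in k .
\]
Suppose that $0\neq\psi\in H^0(C,\cL)$ satisfies $\psi''=\chi\psi$.
Then:
\begin{enumerate}
\item $P(\chi)\neq0$;
\item every solution in $H^0(C,\cL)$ is a multiple of $\psi$;
\item $\psi$ has only simple zeros outside $x$, and vanishes to order at most two at each $x_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a regular connection.}
Over $C\setminus x$, the equation defines a connection on the bundle of $1$-jets of $\cL$.
Near $x_i$, write $\psi=t^{-1/2}u$, so that $u$ is the coefficient of $\psi$ in a local generator of $\cL$.
Write the term $O(t)$ as $t\,c(t)$, and put $u_1=(u'+a_iu)/t$.
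The equation becomes
\begin{equation}\label{eq:system}
u'=-a_iu+tu_1,\qquad u_1'=cu+a_iu_1 ,
\end{equation}
which is regular and traceless.
We obtain a rank two bundle $\cV$ on $C$ with a regular connection $\nabla$, and an exact sequence
\[
0\longrightarrow M\longrightarrow\cV\longrightarrow\cL\longrightarrow0,\qquad M=\cL\otimes K(-x).
\]
The second fundamental form $M\to\cL\otimes K$ has divisor $x$, so $(\cV,\nabla,M)$ determines $x$.
By \eqref{eq:L}, $\det\cV=K^p$, with its canonical connection.

The solution $\psi$ gives a horizontal section of $\cV$ with at most simple poles.
The order of a horizontal section at any point is divisible by $p$.
So this section is regular, and its zero divisor is $pD$ for an effective divisor $D$.
Put $d=\deg D$.
The inequality $pd\leq\deg\cL$ gives $d\leq g-1$.
Thus $(\cV,\nabla)$ is an extension
\begin{equation}\label{eq:extension}
0\longrightarrow\cO_C(pD)\longrightarrow\cV\longrightarrow K^p(-pD)\longrightarrow0
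\end{equation}
of line bundles with their canonical connections.
By the Cartier isomorphism, the space $\mathrm{Ext}_D$ of such extensions fits, up to Frobenius twist, into an exact sequence
\[
0\longrightarrow H^1\bigl(K^{-1}(2D)\bigr)\longrightarrow\mathrm{Ext}_D\longrightarrow H^0\bigl(\cO_C(2D)\bigr).
\]
The last map is the $p$-curvature.

\emph{Step 2: a dimension count.}
Call the triple $(\cV,\nabla,M)$ \emph{degenerate} if $D\neq0$ or if the $p$-curvature vanishes.
We claim that the divisors $x$ of degenerate triples form a family of dimension at most $m-1$.

For fixed $\cV$, the tangent space to the scheme of subbundles at $M$ is $H^0(K^{-1}(x))$.
This has dimension $m-3g+3$, since $m>4g-4$.
It remains to show that $(\cV,\nabla)$ contributes at most $3g-4$ parameters.
This pair depends only on the line bundle $\cO_C(D)$ and on the extension class up to scalars.

If $D=0$ and the $p$-curvature vanishes, there are $h^1(K^{-1})-1=3g-4$ parameters.

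Suppose that $d\geq1$ and $2D\not\sim K$, and write $h^0(2D)=j+1$.
Then $h^1(K^{-1}(2D))=3g-3-2d$, so the extension contributes at most $3g-3-2d+j$ parameters.
By Clifford's theorem $j\leq d$, with equality for only finitely many line bundles $\cO_C(D)$.
The other line bundles depend on at most $d$ parameters.
The total is at most
\[
3g-3-2d+\max\{d,\,2d-1\}=3g-4 .
\]

Finally, $2D\sim K$ holds for only finitely many line bundles $\cO_C(D)$.
The extension then contributes at most $2g-1$ parameters.
In this case the two ends of \eqref{eq:extension} are isomorphic, so $(\cV,\nabla)$ has a one-parameter group of unipotent automorphisms.
This group acts freely on the subbundles that are not horizontal, without changing $x$.
The effective count is therefore at most $2g-2\leq3g-4$.
This proves the claim.

\emph{Step 3: conclusion.}
For general $x$ we thus have $D=0$ and nonzero $p$-curvature.
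The first condition says that $\psi$ and $\psi'$ have no common zero outside $x$, and that $u$ and $u_1$ do not both vanish at $x_i$.
With \eqref{eq:system}, this gives (3).

The $p$-curvature is nilpotent, and its kernel is the subbundle $\cO_C$ in \eqref{eq:extension}.
Any other solution gives a regular section of this kernel, which proves (2).
If $P(\chi)=0$, the $p$-curvature preserves $M$ and hence kills it.
Then $M=\cO_C$ is horizontal, a contradiction.
This proves (1).
\end{proof}

\section{The kernel of the Hecke operator in odd degree}\label{sec:kernel}

In this section all torsors of trivializations lie over $N$.
The orbits of $\exp(\tau e_{-1})$ project to Hecke curves, with affine coordinate $\tau$.
The cotangent space of $N$ at $E$ is $H^0(C,\ad E\otimes K)$, and the tangent vector $e_{-1}$ at $y$ takes a Higgs field $\varphi$ to $\operatorname{tr}(\varphi(y)e)$.

Let $\theta$ generate $\Theta$ on an open set $U\subset N$.
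For $y\in C$, consider the operator
\begin{equation}\label{eq:levelone}
(e_{-1}+\beta)^2,\qquad \beta=\frac{e_{-1}\theta}{2\theta},
\end{equation}
on the torsor at $y$.
Apply it to functions pulled back from $U$ and restrict the result to a local section of the torsor.
This gives a second order differential operator on an open subset of $U$.
It is the second derivative along a Hecke curve of a section of a formal square root $\Theta^{1/2}$.

\begin{lemma}\label{lem:unit}
For large $p$, finitely many of these operators generate the unit left ideal in the ring of crystalline differential operators on a nonempty open subset of $N$.
\end{lemma}

\begin{proof}
First work in characteristic zero.
The operators generate a left ideal $\mathcal I$ in the sheaf $\mathcal D$ of differential operators twisted by $\Theta^{1/2}$.
Their symbols $\operatorname{tr}(\varphi(y)e)^2$ vanish simultaneously only at $\varphi=0$.
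Hence $\mathcal D/\mathcal I$ is $\cO_N$-coherent.
If it is nonzero, it is a projectively flat vector bundle with $c_1/\mathrm{rank}=c_1(\Theta)/2$.
The Fano manifold $N$ is simply connected, so this bundle is a direct sum of copies of one line bundle.
This is impossible, since $\Theta$ generates $\Pic N$.
Thus $\mathcal I=\mathcal D$.

An expression of $1$ as an element of $\mathcal I$ on an affine open set involves finitely many operators, and it spreads out.
By noetherian induction on the parameter scheme of \cref{subsec:moduli}, such an expression exists for every curve outside finitely many characteristics.
\end{proof}

\begin{proposition}\label{prop:injective}
For large $p$ and general $x$, the operator $H$ is injective on sections over the odd component of $\cB$.
\end{proposition}

\begin{proof}
Write $\exp(\tau e_{-1})=\sum_j\tau^je^{(j)}$.
Let $\cK\subset\Fr_*\cA$ be the $\cO_N$-submodule of local sections $s$ such that $e^{(p-1)}s=0$ for all $y\notin x$ and all trivializations.
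By \cref{prop:ode}, we must show that $H^0(N,\cK)=0$.
We will construct a flat connection on $\cK|_U$ for which global sections are killed by \eqref{eq:levelone}.

\emph{Step 1: a divided derivative.}
For a local section $s$ of $\cK$ over $U$, put
\[
\delta s=e^{(p)}s-\beta^ps .
\]
On a Hecke curve at $y\notin x$, the bundle $W$ is trivial and $\Theta^{p-1}=\cO(1)^{\otimes p}\otimes\cO(p-2)$.
Since $\partial_\tau^{p-1}s=0$, we can write $s=\sum_iG_i^p\,s_i$ along the curve.
Here the $s_i$ form a basis of $H^0(W\otimes\cO(p-2))$ and the $G_i$ are local sections of $\cO(1)$.
Then $\delta s=\sum_i(\nabla_\tau G_i)^ps_i$, where $\nabla_\tau$ refers to the connection on $\cO(1)$ that makes $\theta$ horizontal.

Thus $\delta s$ depends only on the Hecke curve and, through its $p$-th power, on the tangent vector.
For a fixed $E\in U$, the Hecke curves through $E$ are parametrized by the ruled surface $\PP(E)$.
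Their cotangent lines at $E$ form a line bundle $\mathcal Q$ with
\[
H^0(\PP(E),\mathcal Q)=H^0(C,\ad E\otimes K)=\Omega_{N,E}.
\]
So $\delta s$ is a section of $\mathcal Q^p\otimes\cA_E$ over $C\setminus x$.
By \eqref{eq:hecke}, it has at most a simple pole along $x$.

\emph{Step 2: descent.}
We show that this section is horizontal for the canonical connection on $\mathcal Q^p$.
This is clear for the term $\beta^ps$.
The two derivatives on $\PP(E)$ are $\partial_y$ and $f_0$.
Since $e_{-1}=e/(t-y)$, we have
\[
\partial_y\bigl(e^{(j)}s\bigr)=e_{-2}e^{(j-1)}s .
\]
For $j=p$ this gives $\partial_y(e^{(p)}s)=0$, and for $j=p-1$ it gives $e_{-2}e^{(p-2)}s=0$.
Next, $\exp(\tau e_{-1})$ conjugates $f_0$ to $f_0+\tau h_{-1}-\tau^2e_{-2}$.
As $f_0s=0$, it follows that
\[
f_0e^{(p)}s=-h_{-1}e^{(p-1)}s+e_{-2}e^{(p-2)}s=0 .
\]

A horizontal section cannot have a simple pole, and the horizontal sections of $\mathcal Q^p$ are the $p$-th powers of sections of $\mathcal Q$.
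Therefore $\delta s$ is a local section of $\Fr^*\Omega_N\otimes\cA$.
For a vector field $\xi$ on $U$, set $\nabla_\xi s=\langle\Fr^*\xi,\delta s\rangle$.
For a function $G$ we have
\[
\nabla_{G\xi}s=G^p\,\nabla_\xi s,\qquad \nabla_\xi(G^ps)=(\xi G)^ps+G^p\,\nabla_\xi s .
\]

\emph{Step 3: flatness.}
Near a given point of $U$, choose distinct points $y_1,\dots,y_n\notin x$ and trivializations there such that the vectors $e_{-1}(y_i)$ project to a basis of the tangent space.
On the torsor of such trivializations, the pullback of $\nabla$ along $e_{-1}(y_i)$ is
\[
\delta_i=e^{(p)}(y_i)-\beta(y_i)^p .
\]
Each $\delta_i$ commutes with $e^{(p-1)}(y)$ for $y\neq y_i$.
Hence every $\nabla_\xi s$ is killed by $e^{(p-1)}(y)$ for general $y$, and so for all $y\notin x$.
That is, $\nabla$ preserves $\cK$.

The loop groups at distinct points commute, and in particular $e_{-1}(y_i)\beta(y_j)$ is symmetric in $i$ and $j$.
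So the $\delta_i$ commute with each other, and $\nabla$ is a flat connection on $\cK|_U$.

\emph{Step 4: conclusion.}
Let $s\in H^0(N,\cK)$.
On a Hecke curve it is a polynomial of degree at most $2p-2$ in $\tau$.
Hence
\[
\bigl(e^{(p)}\bigr)^2s=\binom{2p}{p}e^{(2p)}s=0 .
\]
Functions act on $\cK$ through their $p$-th powers.
So this says exactly that $s$ is killed by the operators \eqref{eq:levelone}, acting through $\nabla$, for all $y\notin x$.
A general $x$ avoids the finitely many points $y$ used in \cref{lem:unit}.
Therefore $s=0$.
\end{proof}

\section{A criterion for splitting}\label{sec:criterion}

We produce a splitting by computing a Cartier trace on a Quot scheme in two ways.

\begin{proposition}\label{prop:criterion}
Let $0\neq\psi\in H^0(C,\cL)$ have only simple zeros outside $x$, and order at most two at each $x_i$.
Let $s_0,s_1,\dots\in H^0(\cB,\cA)$ be nonzero, with $s_0$ supported on the odd component and $Hs_j=\psi\cdot s_{j+1}$ for all $j$.
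Then the pullback of $s_0$ to $N$ is split.
\end{proposition}

\begin{proof}
\emph{Step 1: the Quot scheme.}
Choose $l\gg0$ and a line bundle $\Lambda'$ of degree $\deg\Lambda+l$.
Let $E$ be a general bundle with determinant $\Lambda'$.
Then $s_l(E)\neq0$, and we fix a linear form $\lambda$ on $E_{x_1}\otimes\dots\otimes E_{x_m}$ that does not vanish on it.

Let $Z$ be the scheme of subsheaves $E'\subset E$ with $\det E'\cong\Lambda$.
Taking determinants gives a surjection
\[
\rho\colon Z\longrightarrow Y=|\Lambda'\otimes\Lambda^{-1}|\cong\PP^{l-g}
\]
whose fibers have dimension $l$.
Let $Z^s\subset Z$ be the locus where $E'$ is stable.
For any fixed $E'$, the bundles with determinant $\Lambda'$ containing it form a scheme of dimension $2l-g$.
Unstable bundles have codimension at least two and $E$ is general, so $\dim(Z\setminus Z^s)\leq2l-g-2$.

The locus $Z^s$ is open in the projective bundle $\pi\colon\PP\to N$ whose fiber over $E'$ consists of the lines in $\Hom(E',E)$.
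This space has dimension $2\kappa$, where $\kappa=l-2g+2$.
The determinant of the universal map $\cE\to E\otimes\cO_\PP(1)$ shows that
\[
\cH=\cO_\PP(2)\otimes\Theta^{-1}
\]
restricts to $\rho^*\cO_Y(1)$ on $Z^s$.

Let $Y^\circ\subset Y$ be the set of reduced divisors disjoint from $x$, and put $Z^\circ=\rho^{-1}(Y^\circ)$.
The morphism $Z^\circ\to Y^\circ$ is smooth, with fiber $\prod_j\PP(E_{y_j})$ over $y_1+\dots+y_l$.
We claim that
\begin{equation}\label{eq:canonical}
\omega_\PP^{-1}\cong\Theta\otimes\cH^{\kappa}.
\end{equation}
Both sides have degree $2\kappa$ on a line in a fiber of $\pi$.
A general factor $\PP^1$ of a fiber of $\rho$ lies in $Z^s$ and has trivial normal bundle, so both sides have degree two on it.
Since $\Pic\PP\cong\Z^2$, the claim follows.

\emph{Step 2: the relative trace.}
Apply the universal map at $x_1,\dots,x_m$ and then $\lambda$.
This gives a homomorphism $\pi^*W\to\cH^{m/2}$, which takes $s_0$ to a section
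\[
\widetilde s\in H^0\bigl(\PP,\Theta^{p-1}\otimes\cH^{m/2}\bigr).
\]
On $Z^s\cap Z^\circ$, formula \eqref{eq:canonical} identifies $\Theta$ with $\omega_{Z^\circ/Y^\circ}^{-1}\otimes\rho^*\cO_Y(g-1)$.
The section $\widetilde s$ extends across codimension two.
Its Cartier trace along the fibers of $\rho$ is a section $\Psi$ of $\cO_Y(\mu)$ over $Y^\circ$, where
\[
\mu=(p-1)(g-1)+m/2=\deg\cL .
\]

The identification just used differs from the iterate of \eqref{eq:hecke}, \'etale locally on $Y^\circ$, by a unit.
This unit extends across codimension two and is constant on the fibers.
Therefore, up to a unit,
\[
\Psi(y_1+\dots+y_l)=\lambda\bigl(H(y_1)\cdots H(y_l)s_0(E)\bigr)=\lambda\bigl(s_l(E)\bigr)\prod_j\psi(y_j).
\]
For $z\in C$, let $\ell_z$ be a linear form on $Y$ vanishing on the divisors through $z$.
We have shown that $\Psi$ has the same divisor on $Y^\circ$ as $\prod_z\ell_z$, where $z$ runs over the zeros of $\psi$ outside $x$.

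Let $G$ be a form on $Y$ of degree $(p-1)\kappa-m/2+pj$, with $j\geq0$.
By \eqref{eq:canonical}, $G\widetilde s$ is a global section of $\omega_\PP^{1-p}\otimes\cH^{pj}$.
Transitivity of the trace gives an equality of rational sections of $\cH^j$:
\begin{equation}\label{eq:fubini}
\Tr_\PP(G\widetilde s)=\rho^*\Tr_Y(G\Psi).
\end{equation}
If $\Psi$ had a pole along a prime divisor of $Y$, so would $\Tr_Y(G\Psi)$ for a suitable $G$.
The preimage of that divisor has a dominating component of dimension $2l-g-1$, which meets $Z^s$.
This contradicts the regularity of the left side of \eqref{eq:fubini}.
Hence $\Psi$ is a polynomial of degree $\deg\cL$, and
\[
\Psi=\Psi_1\prod_z\ell_z,\qquad \deg\Psi_1=\sum_i\operatorname{ord}_{x_i}\psi\leq2m .
\]

\emph{Step 3: the splitting.}
For large $l$, the forms $\ell_z$ in this product are linearly independent.
Complete them to homogeneous coordinates on $Y$.
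Then $\Psi$ has degree at most $2m+1<p$ in each variable.
Choose a monomial of $\Psi$, and let $G$ be the monomial that raises all its exponents to $p-1$.
We have
\[
\deg G=(p-1)(l-g+1)-\mu=(p-1)\kappa-m/2,
\]
and $\Tr_Y(G\Psi)$ is a nonzero constant.

Now compose the map $\pi^*\cA\to\Theta^{p-1}\otimes\cH^{m/2}$, multiplication by $G$, and $\Tr_\PP$.
This defines an $\cO_N$-linear map
\[
\Fr_*\cA\longrightarrow\pi_*\cO_\PP=\cO_N .
\]
By \eqref{eq:fubini}, it sends $s_0$ to a nonzero constant.
\end{proof}

\begin{thebibliography}{CSTZ}

\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.

\bibitem[CSTZ]{CSTZ} A.~Caminata, S.~Shideler, K.~Tucker and F.~Zerman, \emph{F-signature functions of diagonal hypersurfaces}, preprint, 2024.

\bibitem[CST]{CST} J.~Carvajal-Rojas, K.~Schwede and K.~Tucker, \emph{Fundamental groups of $F$-regular singularities via $F$-signature}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018).

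\bibitem[CR]{CR} I.~Cheltsov and J.~Ross, \emph{K-stability of moduli spaces of rank-two bundles over curves}, arXiv:2612.49442.

\bibitem[EFK]{EFK} P.~Etingof, E.~Frenkel and D.~Kazhdan, \emph{Hecke operators and analytic Langlands correspondence for curves over local fields}, arXiv:2103.01509.

\bibitem[Fr]{Frenkel} E.~Frenkel, \emph{Langlands correspondence for loop groups}, Cambridge University Press, 2007.

\bibitem[FB]{FBZ} E.~Frenkel and D.~Ben-Zvi, \emph{Vertex algebras and algebraic curves}, 2nd ed., American Mathematical Society, 2004.

\bibitem[GJ]{GJ} R.~Godement and H.~Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem[Ho]{Hoffmann} N.~Hoffmann, \emph{The Picard group of a coarse moduli space of vector bundles in positive characteristic}, Cent. Eur. J. Math. \textbf{10} (2012).

\bibitem[HL]{HL} C.~Huneke and G.~Leuschke, \emph{Two theorems about maximal Cohen--Macaulay modules}, Math. Ann. \textbf{324} (2002).

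\bibitem[LP]{LP} S.~Lee and S.~Pande, \emph{The $F$-signature function on the ample cone}, Int. Math. Res. Not. (2024).

\bibitem[LL]{LL} C.~Li and Y.~Liu, \emph{K\"ahler--Einstein metrics and volume minimization}, Adv. Math. \textbf{341} (2019).

\bibitem[MR]{MR} V.~B.~Mehta and T.~R.~Ramadas, \emph{Moduli of vector bundles, Frobenius splitting, and invariant theory}, Ann. of Math. \textbf{144} (1996).

\bibitem[Mo]{Mochizuki} S.~Mochizuki, \emph{A theory of ordinary $p$-adic curves}, Publ. Res. Inst. Math. Sci. \textbf{32} (1996).

\bibitem[NV]{NV} \emph{Normalized volumes and reduction modulo primes}, arXiv:2612.24832.

\bibitem[Pa]{Pande} S.~Pande, \emph{A Frobenius version of Tian's alpha-invariant}, arXiv:2311.00989.

\bibitem[Ra]{Ramanan} S.~Ramanan, \emph{The moduli spaces of vector bundles over an algebraic curve}, Math. Ann. \textbf{200} (1973).

\bibitem[SV]{SVdB} K.~E.~Smith and M.~Van den Bergh, \emph{Simplicity of rings of differential operators in prime characteristic}, Proc. London Math. Soc. \textbf{75} (1997).

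\bibitem[SZ]{SZ} X.~Sun and M.~Zhou, \emph{Globally $F$-regular type of moduli spaces}, Math. Ann. \textbf{378} (2020).

\bibitem[Th]{Thaddeus} M.~Thaddeus, \emph{Conformal field theory and the cohomology of the moduli space of stable bundles}, J. Differential Geom. \textbf{35} (1992).

\bibitem[Tu]{Tucker} K.~Tucker, \emph{$F$-signature exists}, Invent. Math. \textbf{190} (2012).

\bibitem[VK]{VonKorff} M.~Von Korff, \emph{The $F$-signature of toric varieties}, Ph.D. thesis, University of Michigan, 2012.

\end{thebibliography}

\end{document}
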